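\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cly}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\ga}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\li}{\ensuremath{L_\infty}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\Dmix}{\cD_{\mathrm{mix}}}

\begin{document}
\title{Simultaneous deformations beyond convergence,\\ and smooth Poisson geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

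\begin{abstract}
Fr\'egier and Zambon described the simultaneous deformations of two structures by an $\li$-algebra of derived brackets, under a hypothesis that forces the Maurer-Cartan series to converge. We remove this hypothesis and replace the $\li$-algebra by a differential graded Lie algebra. Its Maurer-Cartan elements correspond bijectively to the deformations, its gauge relation is their natural equivalence, and at every deformation it is quasi-isomorphic to the algebra of derived brackets. The ambient structure may be constrained or kept fixed.

The tool is a rectification theorem for $\li$-algebras whose Maurer-Cartan map is smooth but need not be analytic. The main application is to coisotropic submanifolds of arbitrary smooth Poisson manifolds.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A guiding principle of deformation theory asks that the solutions of a deformation problem be the Maurer-Cartan elements of a differential graded Lie algebra (DGLA), or at least of an $\li$-algebra. Fr\'egier and Zambon \cite[Thm.~3]{FZ} realized it for simultaneous deformations of a structure $\Delta$ and a substructure $\Phi$, given by the data $(L,\ga,P,\Delta)$ of Voronov's derived bracket construction \cite{Vor1,Vor2}. The equations to be solved are
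\begin{equation}\label{eq:intro}
[\Delta+\tilde\Delta,\Delta+\tilde\Delta]=0,\qquad
Pe^{[\cdot,\Phi+\tilde\Phi]}(\Delta+\tilde\Delta)=0 .
\end{equation}
Their theorem recognizes the Taylor series of \eqref{eq:intro} as the Maurer-Cartan series of an $\li[1]$-algebra on $L[1]\oplus\ga$. They assume a filtration which makes this series converge.

In geometry $e^{[\cdot,\Phi]}$ is a flow, and \eqref{eq:intro} makes sense whether or not it is analytic. The basic example is a coisotropic submanifold of a Poisson manifold, for which $\ga$ carries the $\li$-algebra of Oh-Park \cite{OP} and Cattaneo-Felder \cite{CF}. Fibrewise polynomial Poisson structures are treated in \cite{FZ}. Sch\"atz and Zambon extended this to fibrewise entire ones \cite{SZ1}, and described the equivalences for a fixed structure \cite{SZ2}. For general smooth structures the Maurer-Cartan series gives the wrong answer \cite{Sch1}. For a \emph{fixed} smooth Poisson structure, Sch\"atz \cite{Sch1,Sch2} found a substitute in the BFV-complex: a distinguished subset of its Maurer-Cartan elements maps onto the deformations, many-to-one, and induces a bijection of moduli sets. On the algebraic side, Bandiera \cite{Ban} determined the homotopy type of Voronov's algebras and extended them to non-abelian $\ga$; this does not affect the convergence problem.\\

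Our main result, Thm.~\ref{thm:main} in \S\ref{sec:main}, assumes only that the exponentials in \eqref{eq:intro} exist and are smooth. It produces a DGLA such that
\begin{itemize}
\item \emph{all} its Maurer-Cartan elements are in bijection with the solutions of \eqref{eq:intro}, compatibly with smooth families;
\item its gauge equivalence is the natural equivalence of solutions;
\item its twist at any solution is $\li$-quasi-isomorphic to the algebra of \cite{FZ} at that solution.
\end{itemize}
Moreover $\tilde\Delta$ may be required to come from any DGLA $N$ mapping to $L$. This covers a fixed $\Delta$, and also several substructures of one $\Delta$.\\

\noindent\textbf{Outline of the paper.}
In \S\ref{sec:one} we view \eqref{eq:intro} as the Maurer-Cartan equation of a \emph{smooth} $\li[1]$-algebra. For $N=L$ an elementary change of variables gives a DGLA on the original vector space. This is a non-formal version of the equivalence between $L[1]\oplus\ga$ and $\ker P$ found in \cite{Vor2,Ban}.

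For general $N$ we prove that \emph{every} smooth $\li[1]$-algebra is governed by a DGLA (Thm.~\ref{thm:rect}). We start from Quillen's construction \cite{Qui,Hin}, applied to the coalgebra of all distributions instead of those supported at one point. Quillen's construction has been used for disconnected spaces in \cite{LM} and for non-conilpotent coalgebras in \cite{MW}, and the cobar construction is used to produce quadratic equations in \cite{CMZ}. When there are gauge symmetries, it creates unwanted elements of degree one. The new step is to divide out the generators that mix non-negative and negative degrees. This removes the unwanted elements and preserves the cohomology at every Maurer-Cartan element. The quotient resembles the graded Lie algebras that Kac attaches to local Lie algebras \cite{Kac}.

In \S\ref{sec:two} we treat coisotropic submanifolds and Lagrangian $NQ$-submanifolds. We also show that the change of variables cannot be avoided, and that for fixed $\Delta$ the vector space must in general be enlarged.\\

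\noindent\textbf{Outlook: local models.}
The DGLA of Thm.~\ref{thm:rect} is explicit but large, and its brackets are not differential operators on the underlying manifold. We do not know whether a local model with the same three properties exists for every $N$. As in \cite{FZ}, we take $\ga$ abelian, although Thm.~\ref{thm:rect} itself makes no reference to derived brackets.

\section{DGLAs via smooth derived brackets}\label{sec:one}

We fix the language in \S\ref{sec:back} and adapt Voronov's construction to it in \S\ref{sec:vor}. Both theorems are stated in \S\ref{sec:main}, where the main one is deduced from the rectification theorem. The latter is proved in \S\ref{sec:constr}--\S\ref{sec:equiv}.

\subsection{Background on smooth $\li$-algebras}\label{sec:back}

We work with real \emph{convenient} vector spaces \cite{FK,KM}. They include Fr\'echet spaces and are stable under limits and direct sums. We use the following facts.
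\begin{itemize}
\item[(C1)] Bounded multilinear maps are smooth, the chain rule and the exponential law hold, and smooth curves can be integrated, smoothly in parameters. A bounded subset of a direct sum lies in a finite partial sum. A curve of sections of a vector bundle is smooth if{f} it is jointly smooth \cite[Ch.~I and \S30]{KM}.
\item[(C2)] There is a symmetric monoidal completed tensor product $\otimes$, which commutes with direct sums and represents bounded multilinear maps \cite[\S3.8]{FK}.
\item[(C3)] For every $V$ there are a convenient space $\lambda(V)$ of \emph{distributions} and a smooth map $v\mapsto\delta_v\in\lambda(V)$, such that composition with $\delta$ identifies bounded linear maps $\lambda(V)\to F$ with smooth maps $V\to F$, for every convenient $F$ \cite[Thm.~23.6]{KM}.
\end{itemize}
From now on graded spaces are convenient in each degree, and linear maps and brackets are bounded. The tensor algebra $T$, the symmetric coalgebra $S$ and the free Lie algebra $\LL$ are formed with $\otimes$, the last two as images of the symmetrizers and of the Dynkin idempotents. By (C2), identities between maps defined on them can be checked on monomials. Cohomology is that of the underlying complexes of vector spaces.

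We set $W[1]_i=W_{i+1}$. A curved $\li[1]$-structure on $W$ is a degree $1$ map $Q\colon S(W)\to W$ whose extension $\hat Q$ to a coderivation squares to zero; equivalently $Q\hat Q=0$. Directional derivatives are written $D_u$.

\begin{df}
A \emph{smooth map} $f\colon W\to F$ of degree $r$ is a family of degree $r$ linear maps $f^y\colon S(W)\to F$, depending smoothly on $y\in W_0$, such that
\[
D_uf^y(s)=f^y(us)\qquad\text{for }u\in W_0,\ s\in S(W).
\]
We write $f^y_n$ for the restriction to $S^n(W)$.
\end{df}

Thus $f^y$ is the Taylor expansion of $f$ at $y$. It is not required to converge.

\begin{df}
A \emph{smooth $\li[1]$-algebra} is a graded space $W$ with a degree $1$ smooth map $Q\colon W\to W$ such that every $Q^y$ is a curved $\li[1]$-structure and $Q^0_0=0$. We put
\[
MC(W)=\{y\in W_0: Q^y_0=0\},
\]
and for $y\in MC(W)$ we denote by $W^y$ the $\li[1]$-algebra $(W,Q^y)$. Two Maurer-Cartan elements are \emph{gauge equivalent} if they are the endpoints of a smooth curve $y_t\in MC(W)$, $t\in[0,1]$, with $\dot y_t=Q_1^{y_t}(z_t)$ for a smooth curve $z_t\in W_{-1}$.
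\end{df}

This is a version of the notion of $Q$-manifold; compare the bundles of curved $\li[1]$-algebras in \cite{BLX}. If $\g$ is a DGLA, then $\g[1]$ with all its twists is an example. Its Maurer-Cartan elements are the $m\in\g_1$ with $dm+\frac12[m,m]=0$, and its gauge equation is $\dot m=-d_m\gamma$, where $\gamma\in\g_0$ and $d_m=d+[m,\cdot]$.

Consider the cocommutative coalgebra
\[
\cD=\cD(W):=\lambda(W_0)\otimes S(W_{\neq0}),
\]
with coproduct $\Delta_\cD$ and counit $\epsilon$, in which the $\delta_y$ are group-like. By the Leibniz rule,
\[
\iota_y\colon S(W)\to\cD,\qquad u_1\cdots u_k\,s\mapsto (D_{u_1}\cdots D_{u_k}\delta_y)\otimes s
\qquad(u_i\in W_0,\ s\in S(W_{\ne0}))
\]
is a coalgebra morphism. By (C3), the formula $f^y=f\iota_y$ identifies smooth maps $W\to F$ with linear maps $f\colon\cD\to F$.

If $\rho_u$ denotes multiplication by $u\in W_0$, then $D_u\iota_y=\iota_y\rho_u$ and $D_u\hat Q^y=\hat Q^y\rho_u-\rho_u\hat Q^y$. Hence the family $\iota_y\hat Q^y$ is a smooth map, and there is a unique $\partial\colon\cD\to\cD$ with
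\begin{equation}\label{eq:partial}
\partial\iota_y=\iota_y\hat Q^y\qquad\text{for all }y\in W_0 .
\end{equation}
It is a coderivation of square zero because each $\hat Q^y$ is, and $\partial\delta_y=\delta_y\otimes Q_0^y$.

Maps from $\cD$ to a graded Lie algebra carry the convolution bracket $[f,g]=[\cdot,\cdot](f\otimes g)\Delta_\cD$, and $f\mapsto-(-1)^{|f|}f\partial$ is a derivation of it. The same holds for $S(W)$ with any coderivation of degree $1$. A \emph{twisting map} from $W$ to a DGLA $\g$ is a degree $1$ map $\phi\colon\cD\to\g$ with
\begin{equation}\label{eq:twist}
\phi(\delta_0)=0,\qquad d\phi+\phi\partial+\tfrac12[\phi,\phi]=0 .
\end{equation}
Let $y\in MC(W)$. Composing \eqref{eq:twist} with $\iota_y$ shows that $m=\phi^y_0$ is a Maurer-Cartan element and that $(\phi^y_n)_{n\ge1}$ is an $\li$-morphism $W^y\to(\g,d_m)[1]$. In particular
\begin{equation}\label{eq:chain}
\phi_1^yQ_1^y=-d_m\phi_1^y .
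\end{equation}
Since $\frac{d}{dt}\phi_0^{y_t}=\phi_1^{y_t}(\dot y_t)$, it follows that $\phi$ preserves gauge equivalence.

\begin{df}\label{df:gov}
A DGLA $\g$ \emph{governs} $W$ if there is a twisting map $\phi$ such that:
\begin{itemize}
\item[(G1)] $y\mapsto\phi_0^y$ is a bijection $MC(W)\to MC(\g)$, and its inverse extends to a smooth map $\g_1\to W_0$;
\item[(G2)] two elements of $MC(W)$ are gauge equivalent if{f} their images are;
\item[(G3)] for every $y\in MC(W)$, the $\li$-morphism $W^y\to(\g,d_{\phi^y_0})[1]$ is a quasi-isomorphism.
\end{itemize}
\end{df}

\subsection{Derived brackets without filtrations}\label{sec:vor}

In the terminology of \cite{FZ}, a \emph{V-data} $(L,\ga,P,\Delta)$ consists of a graded Lie algebra $L$, a projection $P$ onto an abelian subalgebra $\ga$ such that $\ker P$ is a subalgebra, and an element $\Delta\in(\ker P)_1$ with $[\Delta,\Delta]=0$. We put $P^\perp=1-P$.

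\begin{df}
A V-data is \emph{integrable} if $L$ is convenient, $P$ is bounded, and the additive group $\ga_0$ has a smooth representation $(a,x)\mapsto e^{[\cdot,a]}x$ on each $L_k$ with $\frac{d}{dt}|_{t=0}\,e^{[\cdot,ta]}x=[x,a]$. We write $P_a=Pe^{[\cdot,a]}$.
\end{df}

Differentiating in $t$ shows that such a representation is unique, acts by Lie algebra automorphisms, and fixes $\ga$ pointwise. Hence $P_a$ is a projection onto $\ga$ whose kernel is a subalgebra. Some hypothesis of this kind is needed to give \eqref{eq:intro} a meaning.

A V-data is \emph{filtered} in the sense of \cite{FZ} if $L$ has a complete filtration $L=\cF^{-1}\supset\cF^0\supset\cdots$ with $[\cF^i,\cF^k]\subset\cF^{i+k}$, $P\cF^i\subset\cF^i$ and $\ga_0\subset\cF^1$.

\begin{lem}\label{lem:filt}
Every filtered V-data is integrable.
\end{lem}

\begin{proof}
In each degree, regard $L/\cF^n$ as a direct sum of copies of $\RR$, and $L$ as the limit of these spaces. Modulo $\cF^n$, the bracket and $P$ depend only on their arguments modulo $\cF^{n+1}$, so they are bounded. Modulo $\cF^n$ the exponential series is a finite sum of bounded multilinear maps, so it is smooth.
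\end{proof}

Fix an integrable V-data, a DGLA $(N,d)$, and a DGLA morphism $j\colon N\to(L,[\Delta,\cdot])$. Let $W=N[1]\oplus\ga$. For $y=(x_0[1],a_0)\in W_0$ put $\Delta'=\Delta+jx_0$ and
\begin{equation}\label{eq:brackets}
\begin{aligned}
Q^y_0&=\big(-(dx_0+\tfrac12[x_0,x_0])[1],\ P_{a_0}\Delta'\big),\\
Q^y_1(x[1],a)&=\big(-(dx+[x_0,x])[1],\ P_{a_0}(jx+[\Delta',a])\big),\\
Q^y_2(x[1]\cdot x'[1])&=(-1)^{|x|}[x,x'][1],\\
Q^y_{n+1}(x[1]\cdot a_1\cdots a_n)&=P_{a_0}[\dots[jx,a_1],\dots,a_n]\qquad(n\ge1),\\
Q^y_n(a_1\cdots a_n)&=P_{a_0}[\dots[\Delta',a_1],\dots,a_n]\qquad(n\ge2).
\end{aligned}
\end{equation}
The other components are zero. For $N=L$ and $y\in MC(W)$, these are the brackets of the algebra $(L[1]\oplus\ga)^{P_{a_0}}_{\Delta'}$ of \cite{FZ}. For $N=0$ they are the derived brackets on $\ga$.

In the convolution algebra $\Hom(S(W),L)$, let $\alpha$ be the projection to $\ga\subset S^1(W)$. Let $\xi$ send $1$ to $\Delta'$ and $x[1]$ to $jx$, and vanish on the other summands. Their degrees are $0$ and $1$ respectively. Put
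\[
Y^y=e^{[\cdot,a_0]}\circ\big(e^{[\cdot,\alpha]}\xi\big),
\]
where the inner exponential is a finite sum on each $S^n(W)$. The $\ga$-component of $Q^y$ is $PY^y$.

\begin{prop}\label{prop:smooth}
The brackets \eqref{eq:brackets} make $W$ a smooth $\li[1]$-algebra. Further, $Y\colon W\to L$ is a smooth map and
\begin{equation}\label{eq:Y}
Y\partial=-\tfrac12[P^\perp Y,P^\perp Y].
\end{equation}
\end{prop}

\begin{proof}
Differentiating $Y^y$ along $u[1]\in N[1]_0$ replaces $\xi$ by $ju\,\epsilon$, and differentiating along $b\in\ga_0$ applies $[\cdot,b]$. As $\ga$ is abelian, these operations amount to inserting $u[1]$ and $b$ as arguments. So $Y$ is a smooth map. The $N[1]$-component of $Q^y$ is the structure of $N$ twisted by $x_0$. It is smooth and satisfies the curved Jacobi identities.

Consider the derivation $\mathbf df=-(-1)^{|f|}f\hat Q^y$. Since $j$ is a DGLA morphism, \eqref{eq:brackets} gives $\mathbf d\xi=-\frac12[\xi,\xi]$ and $\mathbf d\alpha=-PY^y$. The map $\mathbf d\alpha$ is $\ga$-valued, so it commutes with $\alpha$ and is fixed by $e^{[\cdot,a_0]}$. Therefore
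\[
Y^y\hat Q^y=\mathbf dY^y=-\tfrac12[Y^y,Y^y]+[Y^y,PY^y]=-\tfrac12[P^\perp Y^y,P^\perp Y^y],
\]
using $[PY^y,PY^y]=0$. The right side lies in $\ker P$, so the $\ga$-component of $Q^y\hat Q^y$ vanishes as well. Thus $Q$ is a smooth $\li[1]$-structure, and \eqref{eq:Y} follows from \eqref{eq:partial}.
\end{proof}

\subsection{The main theorem}\label{sec:main}

\begin{thm}\label{thm:rect}
Every smooth $\li[1]$-algebra is governed by a DGLA, namely the one constructed in \S\ref{sec:constr}.
\end{thm}

\begin{thm}\label{thm:main}
Let $(L,\ga,P,\Delta)$ be an integrable V-data, and let $\Phi\in\ga_0$ satisfy $P_\Phi\Delta=0$. Let $j\colon(N,d)\to(L,[\Delta,\cdot])$ be a morphism of DGLAs, and let $W=N[1]\oplus\ga$ carry the structure \eqref{eq:brackets} defined by $(L,\ga,P_\Phi,\Delta)$.
\begin{itemize}
\item[1)] $W$ is governed by a DGLA $\g$. In particular, for all $x\in N_1$ and $\tilde\Phi\in\ga_0$,
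\[
\begin{cases}
dx+\frac12[x,x]=0\\
P_{\Phi+\tilde\Phi}(\Delta+jx)=0
\end{cases}
\Leftrightarrow\quad \phi_0^{(x[1],\tilde\Phi)}\in MC(\g),
\]
and each element of $MC(\g)$ arises in this way from exactly one pair $(x,\tilde\Phi)$.
\item[2)] If $N=L$ and $j=\mathrm{id}$, one can take $\g=L\oplus\ga[-1]$ with
\[
d(x,sa)=([\Delta,P_\Phi^\perp x],-sP_\Phi x),\qquad
[(x,sa),(x',sa')]=([P_\Phi^\perp x,P_\Phi^\perp x'],0),
\]
where $s\colon\ga\to\ga[-1]$ is the shift. The bijection is then
\[
(\tilde\Delta,\tilde\Phi)\mapsto\big(e^{[\cdot,\tilde\Phi]}(\Delta+\tilde\Delta)-\Delta,\ s\tilde\Phi\big),
\]
and the $\li$-morphisms in (G3) are isomorphisms.
\end{itemize}
\end{thm}

\begin{proof}
The V-data $(L,\ga,P_\Phi,\Delta)$ is integrable and $(P_\Phi)_{\tilde\Phi}=P_{\Phi+\tilde\Phi}$, so we may assume $\Phi=0$.

1) Apply Thm.~\ref{thm:rect} to Prop.~\ref{prop:smooth}. For the implication from right to left, note that in the proof of Thm.~\ref{thm:rect} the map $y\mapsto\phi^y_0$ is injective on all of $W_0$.

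2) The formulas define the product of the DGLA $(\ker P,[\Delta,\cdot])$ with an acyclic abelian one. Let $\alpha\colon\cD\to\ga$ now denote the projection $W\to\ga$, viewed as a smooth map, and set $\phi=(Y-\Delta\epsilon,s\alpha)$. The first component of \eqref{eq:twist} is \eqref{eq:Y}, and the second is $\alpha\partial=PY$. So $\phi$ is a twisting map.

The map $y\mapsto\phi^y_0$ is the one in the statement, and is a diffeomorphism $W_0\to\g_1$. Its value is a Maurer-Cartan element if{f} $e^{[\cdot,a_0]}\Delta'$ lies in $\ker P$ and commutes with itself, that is, if{f} $Q_0^y=0$. This is (G1). Next,
\[
\phi_1^y(x[1],a)=\big(e^{[\cdot,a_0]}(x+[\Delta',a]),\ sa\big)
\]
is invertible, with inverse smooth in $y$. This gives (G3), with isomorphisms. Finally, given a gauge path $(m_t,\gamma_t)$ in $\g$, let $y_t$ correspond to $m_t$ and put $z_t=(\phi_1^{y_t})^{-1}\gamma_t$. By \eqref{eq:chain}, $(y_t,z_t)$ is a gauge path in $W$. This gives (G2).
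\end{proof}

\begin{rem}
For a filtered V-data and $N=L$, the Taylor series $\sum_n\frac1{n!}Q^0_n(y^n)$ converges to $Q^y_0$, by the proof of Lemma~\ref{lem:filt}. So $MC(W)$ is the Maurer-Cartan set of $(L[1]\oplus\ga)^{P_\Phi}_\Delta$, and we recover the equivalence of \cite[Thm.~3]{FZ}. Even in this case Thm.~\ref{thm:main} gives more, since it replaces infinitely many brackets by two.
\end{rem}

\subsection{Construction of the DGLA}\label{sec:constr}

We first record an algebraic lemma.

\begin{lem}\label{lem:free}
Let $A$ and $B=\bigoplus_{k\ge1}B^{(k)}$ be graded spaces. Let $\beta\colon A\otimes B\to A\oplus B$ have degree $0$ and send $A\otimes B^{(k)}$ into $A\oplus B^{(\le k)}$. Then $\LL(A)\oplus\LL(B)$ has a graded Lie bracket which extends the two free brackets and satisfies $[a,b]=\beta(a\otimes b)$. Any linear map from $A\oplus B$ to a graded Lie algebra that respects this relation extends uniquely to a morphism. If the weight $k$ is extended additively to $\LL(B)$, then
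\begin{equation}\label{eq:weight}
[A,\LL(B)^{(k)}]\subset A\oplus\LL(B)^{(\le k)}.
\end{equation}
\end{lem}

\begin{proof}
First work with abstract vector spaces and uncompleted tensor products. Let $\mathfrak f$ be the graded Lie algebra with generators $A\oplus B$ and the given relations. Its enveloping algebra is presented by the rewriting rules $ab\to(-1)^{|a||b|}ba+\beta(a\otimes b)$. These decrease the degree-lexicographic order, and their left sides do not overlap. By the diamond lemma \cite{Ber}, $U\mathfrak f\cong T(B)\otimes T(A)$. So the two free Lie algebras embed in $\mathfrak f$, with zero intersection. The identity
\[
[a,[b,u]]=[\beta(a\otimes b),u]+(-1)^{|a||b|}[b,[a,u]]
\]
proves \eqref{eq:weight} by induction on the length of $u$. Likewise $[B,\LL(A)]\subset B\oplus\LL(A)$. Hence $\LL(A)\oplus\LL(B)$ is stable under brackets with the generators, and equals $\mathfrak f$.

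These recursions express the bracket of two Lie monomials as a finite sum of terms built from permutations, $\beta$, and the free brackets. So it is a bounded multilinear function of the letters. It therefore extends to the completed tensor powers, and restricts to the images of the Dynkin idempotents. All assertions of the lemma can then be checked on monomials.
\end{proof}

Let $W$ be a smooth $\li[1]$-algebra. We have $\cD=\cD_+\otimes\cD_-$, where
\[
\cD_+=\cD(W_{\ge0}),\qquad\cD_-=S(W_{<0}).
\]
Writing a bar for the kernel of the counit, and identifying $\cD_-$ with $\delta_0\otimes\cD_-$, we get
\[
\cD=\RR\delta_0\oplus\bar\cD_+\oplus\bar\cD_-\oplus\Dmix,\qquad\Dmix:=\bar\cD_+\otimes\bar\cD_- .
\]
Give $\cD_+\otimes S^k(W_{<0})$ \emph{weight} $k$. A bracket $Q^y_n$ has values in $W_{<0}$ only if at least one of its arguments lies in $W_{<0}$. So by \eqref{eq:partial},
\begin{equation}\label{eq:noincrease}
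\partial\text{ does not increase the weight; in particular }\partial\cD_+\subset\cD_+ .
\end{equation}
Put $A=\bar\cD_+[-1]$ and $B=\bar\cD_-[-1]$. Then $A$ lies in degrees $\ge1$ and $B$ in degrees $\le0$. Let
\[
\tau\colon\cD\to A\oplus B
\]
be the degree $1$ map which is the shift on $\bar\cD_\pm$ and kills $\delta_0$ and $\Dmix$. By \eqref{eq:noincrease}, Lemma~\ref{lem:free} gives a graded Lie algebra
\[
\cG:=\LL(A)\oplus\LL(B)
\]
with mixed brackets
\begin{equation}\label{eq:rel}
[\tau c,\tau e]=-(-1)^{|c|}\,\tau\partial(c\otimes e)\qquad(c\in\bar\cD_+,\ e\in\bar\cD_-).
\end{equation}
Notice that $\LL(A)=\cG_{\ge1}$ and $\LL(B)=\cG_{\le0}$.

\begin{lem}\label{lem:diff}
There is a unique differential $d$ making $\cG$ a DGLA and $\tau$ a twisting map.
\end{lem}

\begin{proof}
Let $\sigma$ be any degree $1$ map from $\cD$ to a graded Lie algebra that kills $\delta_0$ and $\Dmix$. Only two terms of $\Delta_\cD(c\otimes e)$ survive $\sigma\otimes\sigma$, namely those with factors $c$ and $e$. So $\frac12[\sigma,\sigma](c\otimes e)=(-1)^{|c|}[\sigma c,\sigma e]$. Thus $\sigma$ respects \eqref{eq:rel} if{f} $\sigma\partial+\frac12[\sigma,\sigma]$ vanishes on $\Dmix$.

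In particular $R:=\tau\partial+\frac12[\tau,\tau]$ vanishes on $\Dmix$, and also on $\delta_0$. So $d\tau:=-R$ defines $d$ on the generators, and this choice is forced by \eqref{eq:twist}. From $\partial^2=0$ and the Jacobi identity we get the Bianchi identity
\[
R\partial+[R,\tau]=0 .
\]
Let $\theta$ have degree $-1$ and square zero, and put $\sigma=\tau-\theta R$, with values in $\cG\oplus\theta\cG$. Then
\[
\sigma\partial+\tfrac12[\sigma,\sigma]=R-\theta(R\partial+[R,\tau])=R ,
\]
which vanishes on $\Dmix$. By Lemma~\ref{lem:free}, $\sigma$ extends to a morphism $x\mapsto x+\theta\,dx$. So $d$ extends to a derivation of $\cG$. Finally $d^2\tau=-dR=R\partial+[R,\tau]=0$, so $d^2=0$.
\end{proof}

It remains to show that $\phi=\tau$ satisfies (G1), (G3) and (G2). We do so in this order.

\subsection{Maurer-Cartan elements}\label{sec:MC}

Let $b\colon\lambda(W_0)\to W_0$ be the linear map with $b(\delta_v)=v$. Every element of $\cG_1=A_1$ is $m=\tau\mu$ for a unique $\mu\in\lambda(W_0)$ with $\epsilon(\mu)=1$. The map $m\mapsto b(\mu)$ is bounded linear, and is a left inverse of $y\mapsto\tau^y_0=\tau\delta_y$.

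\begin{proof}[Proof of (G1)]
Inside the tensor algebra $T(A)$ we have
\[
dm+\tfrac12[m,m]=-\tau\partial\mu+(\tau\otimes\tau)(\mu\otimes\mu-\Delta_\cD\mu).
\]
The two terms have different word lengths. Moreover $\partial\mu\in\bar\cD_+$ and $\mu\otimes\mu-\Delta_\cD\mu\in\bar\cD_+\otimes\bar\cD_+$, where $\tau$ and $\tau\otimes\tau$ are injective. So $m$ is a Maurer-Cartan element if{f}
\[
\Delta_\cD\mu=\mu\otimes\mu\qquad\text{and}\qquad\partial\mu=0 .
\]
Assume the first equation, and put $y=b(\mu)$. We have $\delta_v-\delta_y=H(\delta_v,v-y)$, where $H\colon\lambda(W_0)\times W_0\to\lambda(W_0)$ is the bilinear map with
\[
H(\delta_v,u)=\int_0^1(D_u\delta)_{y+t(v-y)}\,dt .
\]
Put $\Theta(c\otimes c')=H(c,b(c')-\epsilon(c')y)$. The identity $\Theta\Delta_\cD c=c-\epsilon(c)\delta_y$ holds for $c=\delta_v$, hence for all $c\in\lambda(W_0)$ by (C3). So $\mu-\delta_y=\Theta(\mu\otimes\mu)=0$.

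Thus the first equation says that $\mu=\delta_y$ for some $y$. The second then says $\delta_y\otimes Q^y_0=0$, that is, $y\in MC(W)$.
\end{proof}

\subsection{The tangent complexes}\label{sec:tangent}

We need a version of the Hochschild-Kostant-Rosenberg theorem for distributions, and we include its proof by comparison of resolutions. For a graded space $E$, let $\tau\colon\cD(E)\to\bar\cD(E)[-1]$ be the shifted projection along $\delta_0$. Let $d_c$ be the \emph{cobar differential} on $\LL(\bar\cD(E)[-1])$, defined by $d_c\tau=-\frac12[\tau,\tau]$.

\begin{lem}\label{lem:HKR}
The map $w\mapsto\tau\iota_0(w)$ identifies $E[-1]$ with the cohomology of $\big(\LL(\bar\cD(E)[-1]),d_c\big)$.
\end{lem}

\begin{proof}
Write $\cD=\cD(E)$. Let $\Omega=T(\bar\cD[-1])$ carry the differential $d_c$, and let $\Sigma=S(E[-1])$ carry the zero differential. Let $\kappa\colon\cD\to E[-1]\subset\Sigma$ be the shifted identity of $E$, viewed as a smooth map. Its convolution square is zero, because $\kappa$ is odd, $\cD$ is cocommutative and $\Sigma$ is commutative. So there is a morphism of differential algebras $p\colon\Omega\to\Sigma$ with $p\tau=\kappa$.

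Consider the twisted tensor products $\cD\otimes_\tau\Omega$ and $\cD\otimes_\kappa\Sigma$, graded by word length. They are complexes of cofree $\cD$-comodules. We claim that both admit bounded contractions onto $\RR\delta_0$. For the first, this is the usual contraction of the cobar resolution, which applies the counit to $\cD$ and moves the first letter into its place. The second is the tensor product of two complexes.
\begin{itemize}
\item The Koszul complex $S(E_{\ne0})\otimes S(E_{\ne0}[-1])$. It is contracted by the derivation induced by $E_{\ne0}[-1]\to E_{\ne0}$, divided by the polynomial degree.
\item The complex $\lambda(E_0)\otimes\wedge^\bullet E_0$. Linear maps from it to a space $F$ are $F$-valued differential forms on $E_0$, and the transposed differential is, up to sign, contraction with the Euler vector field. By Cartan's formula, $\omega\mapsto\int_0^1t^{-1}h_t^*(d\omega)\,dt$, where $h_t(v)=tv$, is a homotopy between the identity and $h_0^*$. It is natural in $F$, so it is the transpose of a bounded contraction.
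\end{itemize}
This proves the claim.

The cone of $1\otimes p$ is therefore a bounded below complex of cofree comodules which is contractible as a complex of spaces. A comodule map out of a direct summand of a cofree comodule which has a linear left inverse also has a comodule left inverse, by the universal property of cofree comodules. Applying this inductively from the lowest degree shows that the cone is contractible as a complex of comodules. Passing to the coinvariants $\delta_0\otimes(\cdot)$, we find that $p$ is a homotopy equivalence.

The Poincar\'e-Birkhoff-Witt isomorphism $S(\LL(\bar\cD[-1]))\cong\Omega$ is given by universal formulas in each word length, and commutes with $d_c$. So $\LL(\bar\cD[-1])$ is a direct summand of the complex $\Omega$, and $p$ is injective on its cohomology. As $p$ kills brackets, the image lies in $E[-1]$. Finally, $w\mapsto\tau\iota_0(w)$ is a section of $p$ with values in cocycles.
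\end{proof}

Fix $y\in MC(W)$. Put $m=\tau\delta_y$, $d_y=d_m$ and $\tau_y=\tau-m\epsilon$. Then $\tau_y$ kills $\delta_y$ and $\Dmix$, agrees with $\tau$ on $\bar\cD_+$, and sends $\delta_y\otimes e$ to $\tau e$ for $e\in\bar\cD_-$. Since $m$ is a Maurer-Cartan element, \eqref{eq:twist} becomes
\begin{equation}\label{eq:dy}
d_y\tau_y=-\tau_y\partial-\tfrac12[\tau_y,\tau_y].
\end{equation}
Filter $\cG$ by $G_k=\LL(A)\oplus\LL(B)^{(\le k)}$, for $k\ge0$.

\begin{lem}\label{lem:gr}
Each $G_k$ is stable under $d_y$. For $k\ge1$ the differential on $G_k/G_{k-1}=\LL(B)^{(k)}$ is $d_c+d_1$. Here $d_c$ is the cobar differential of $S(W_{<0})$, and $d_1$ is the derivation induced by $-Q_1^y$ acting on $W/W_{\ge0}=W_{<0}$.
\end{lem}

\begin{proof}
The space $G_0=\cG_{\ge1}$ is stable for degree reasons. Let $e\in S^k(W_{<0})$ with $k\ge1$, and evaluate \eqref{eq:dy} on $\delta_y\otimes e$. The quadratic term is $d_c\tau e$. Since $Q^y_0=0$, the only terms of weight $k$ in $\partial(\delta_y\otimes e)=\iota_y\hat Q^ye$ come from $Q_1^y$ with values in $W_{<0}$. The other terms have lower weight. Hence
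\[
d_y\tau e\in(d_c+d_1)\tau e+\big(A\oplus B^{(<k)}\big).
\]
By \eqref{eq:weight}, bracketing with $\LL(B)^{(l)}$ sends $A\oplus\LL(B)^{(\le i)}$ into $A\oplus\LL(B)^{(\le i+l)}$. The lemma follows by applying the Leibniz rule to Lie monomials.
\end{proof}

\begin{proof}[Proof of (G3)]
The map $\tau_1^y$ sends the subcomplex $W_{\ge0}$ into $G_0$. By the five lemma it suffices to show that the maps
\[
W_{\ge0}\to G_0[1]\qquad\text{and}\qquad W/W_{\ge0}\to(\cG/G_0)[1]
\]
are quasi-isomorphisms.

By \eqref{eq:noincrease} and \eqref{eq:dy}, $G_0=\LL(\bar\cD_+[-1])$ is the total complex of a first quadrant double complex. One differential is the cobar differential of $\cD_+$ at the base point $\delta_y$, which raises the word length. The other is induced by $-\partial$, and raises the total degree of the letters in $\cD_+$. The first map is a morphism of double complexes, with $W_{\ge0}$ placed in word length one. It is a quasi-isomorphism for the cobar differential, by Lemma~\ref{lem:HKR} for $E=W_{\ge0}$ after translating $y$ to the origin. So it is a quasi-isomorphism of total complexes.

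The second map is an isomorphism onto $(G_1/G_0)[1]$. For $k\ge2$, Lemma~\ref{lem:HKR} for $E=W_{<0}$ shows that $\LL(B)^{(k)}$ is $d_c$-acyclic. Its word lengths are at most $k$, and $d_c$ raises them while $d_1$ preserves them. So $G_k/G_{k-1}$ is acyclic by Lemma~\ref{lem:gr}. As $\cG=\bigcup_kG_k$, the quotient $\cG/G_1$ is acyclic.
\end{proof}

\subsection{Equivalences of Maurer-Cartan elements}\label{sec:equiv}

The Lie algebra $\cG_0$ is free on $B_0=\tau(W_{-1})$, and its weight is the word length. We show that the brackets of generators produce no additional gauge equivalences.

For $z_1,z_2\in W_{-1}$ we have $d_c\tau(z_1z_2)=[\tau z_1,\tau z_2]$. Define $h\colon\cG_0\to\cG_{-1}$ to be zero in weight one, and in weight $k\ge2$ to be the restriction to $\LL(B_0)\subset T(B_0)$ of
\[
\tau z_1\otimes\dots\otimes\tau z_k\ \mapsto\ \tfrac1k\,[\dots[\tau(z_1z_2),\tau z_3],\dots,\tau z_k].
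\]
By the Dynkin-Specht-Wever lemma, $d_ch$ is the identity in weights $k\ge2$. Also $d_1h=0$, since $Q_1^y(W_{-1})\subset W_0$. By Lemma~\ref{lem:gr}, for every $y\in MC(W)$ the operator $1-d_yh$ on $\cG_0$ is the identity in weight one and lowers every higher weight.

\begin{proof}[Proof of (G2)]
We saw after \eqref{eq:chain} that $\tau$ preserves gauge equivalence. Conversely, let $m_t\in MC(\cG)$ and $\gamma_t\in\cG_0$ be smooth curves with $\dot m_t=-d_{m_t}\gamma_t$. By (G1), $m_t=\tau\delta_{y_t}$ for a smooth curve $y_t\in MC(W)$. By (C1) there is a $k$ such that all the $\gamma_t$ have weight at most $k$. Hence
\[
(1-d_{y_t}h)^{k-1}\gamma_t=\tau z_t=\tau_1^{y_t}(z_t)
\]
for a smooth curve $z_t\in W_{-1}$. Using $d_{y_t}^2=0$ and \eqref{eq:chain},
\[
\tau_1^{y_t}(\dot y_t)=\dot m_t=-d_{y_t}\gamma_t=-d_{y_t}\tau_1^{y_t}(z_t)=\tau_1^{y_t}Q_1^{y_t}(z_t).
\]
The map $\tau_1^y$ is injective on $W_0$, because $b(D_u\delta_y)=u$. So $\dot y_t=Q_1^{y_t}(z_t)$.
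\end{proof}

This completes the proof of Thm.~\ref{thm:rect}, and with it that of Thm.~\ref{thm:main}.

\section{Applications to smooth Poisson geometry}\label{sec:two}

We apply Thm.~\ref{thm:main} to coisotropic submanifolds in \S\ref{sec:cois}, and to Lagrangian $NQ$-submanifolds in \S\ref{sec:NQ}. In \S\ref{sec:sharp} we explain why the theorem has to take the form it does.

\subsection{Coisotropic submanifolds}\label{sec:cois}

Let $(M,\pi)$ be a Poisson manifold and $C$ a coisotropic submanifold. Identify a tubular neighbourhood of $C$ with the normal bundle $\nu C$. As in \cite{CF}, the following is a V-data:
\begin{itemize}
\item $L=\chi^\bullet(\nu C)[1]$, all smooth multivector fields, with the Schouten bracket;
\item $\ga=\Gamma(\wedge\nu C)[1]$, the vertical and fibrewise constant ones;
\item $P$, restriction to $C$ followed by projection to $\wedge\nu C$;
\item $\Delta=\pi|_{\nu C}$.
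\end{itemize}

\begin{lem}\label{lem:cois}
This V-data is integrable. For $a\in\Gamma(\nu C)$ and a Poisson structure $\pi'$ on $\nu C$, we have $P_a\pi'=0$ if{f} $\gr(-a)$ is coisotropic for $\pi'$.
\end{lem}

\begin{proof}
The spaces $L_k$ are Fr\'echet spaces, on which the bracket and $P$ are continuous. Let $\psi_a$ be fibrewise translation by $a$. Then $(a,X)\mapsto(\psi_a)_*X$ is a representation of $\ga_0$, which is smooth by (C1), and $\frac{d}{dt}|_{t=0}(\psi_{ta})_*X=[X,a]$. So $e^{[\cdot,a]}=(\psi_a)_*$. The equation $P(\psi_a)_*\pi'=0$ says that $C$ is coisotropic for $(\psi_a)_*\pi'$, and $\psi_a^{-1}(C)=\gr(-a)$.
\end{proof}

\begin{cly}\label{cor:cois}
Let $C_1,\dots,C_r$ be coisotropic submanifolds of a smooth Poisson manifold $(M,\pi)$, each with a tubular neighbourhood $\nu C_i$. Each of the following sets is in bijection with the Maurer-Cartan set of a DGLA, in such a way that (G1)--(G3) hold for the brackets \eqref{eq:brackets}:
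\begin{itemize}
\item[1)] the tuples $(\pi',a_1,\dots,a_r)$, where $\pi'$ is a smooth Poisson structure on $M$, $a_i\in\Gamma(\nu C_i)$, and every $\gr(-a_i)$ is coisotropic for $\pi'$;
\item[2)] the tuples $(a_1,\dots,a_r)$ such that every $\gr(-a_i)$ is coisotropic for $\pi$.
\end{itemize}
If $r=1$ and $M=\nu C$, the DGLA in 1) can be taken to have underlying space $\chi^\bullet(\nu C)[1]\oplus\Gamma(\wedge\nu C)$.
\end{cly}

\begin{proof}
Apply Thm.~\ref{thm:main} with $\Phi=0$ to the product of the $r$ V-data of Lemma~\ref{lem:cois}. For 1) take $N=\chi^\bullet(M)[1]$ with $d=[\pi,\cdot]$, and let $j$ be restriction to the $\nu C_i$. For 2) take $N=0$. The last assertion is part 2) of the theorem.
\end{proof}

In case 2) with $r=1$, property (G3) says that the DGLA is $\li$-quasi-isomorphic to the algebra of Oh-Park and Cattaneo-Felder, and that after twisting the same holds at every coisotropic graph.

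\subsubsection{Equivalences of coisotropic submanifolds}

The argument below follows the one given in \cite{SZ2} for a fixed symplectic or fibrewise entire structure.

\begin{prop}
Let $r=1$ and let $C$ be compact. Consider two Maurer-Cartan elements of one of the DGLAs of Cor.~\ref{cor:cois}, with associated submanifolds $C'_0$ and $C'_1$.
\begin{itemize}
\item[1)] In case 1), assume that $M$ is compact. They are gauge equivalent if{f} an isotopy of $M$ carries the first pair $(\pi'_0,C'_0)$ to the second, moving $C'_0$ through graphs.
\item[2)] In case 2), they are gauge equivalent if{f} a compactly supported Hamiltonian isotopy carries $C'_0$ to $C'_1$ through graphs.
\end{itemize}
\end{prop}

\begin{proof}
By (G2) and \eqref{eq:brackets}, a gauge path is a curve of Maurer-Cartan elements $(\pi_t,a_t)$ with
\[
\dot\pi_t=\cL_{X_t}\pi_t,\qquad \dot a_t=P_{a_t}\big(X_t+[\pi_t,f_t]\big).
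\]
Here $X_t$ is a vector field on $M$, which is zero in case 2), and $f_t\in C^\infty(C)$ is pulled back to $\nu C$. Put $C'_t=\gr(-a_t)$. For a vector field $Z$, the section $P_{a_t}Z$ is the vertical projection of $Z|_{C'_t}$ along $TC'_t$. As $C'_t$ is coisotropic, $P_{a_t}[\pi_t,H]$ depends only on $H|_{C'_t}$. So we may replace $f_t$ by a compactly supported smooth family $H_t\in C^\infty(M)$ with the same restrictions to $C'_t$.

Put $Z_t=-X_t-[\pi_t,H_t]$. Since $[\pi_t,[\pi_t,H_t]]=0$, the first equation becomes $\dot\pi_t+\cL_{Z_t}\pi_t=0$. The second says that $\partial_t+Z_t$ is tangent to the compact submanifold $\bigcup_t\{t\}\times C'_t$. Together they say that the flow of $Z_t$ carries $(\pi_0,C'_0)$ to $(\pi_t,C'_t)$.

Conversely, suppose that an isotopy with generator $Z_t$ is given. In case 1) take $X_t=-Z_t$ and $f_t=0$. In case 2) write $Z_t=-[\pi,H_t]$ and take $f_t=H_t|_{C'_t}$, identifying $C'_t$ with $C$.
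\end{proof}

\subsection{Lagrangian $NQ$-submanifolds}\label{sec:NQ}

Let $n\ge1$, let $\mathcal N$ be an $\mathbb N$-graded manifold of degree at most $n$, and let $\vartheta$ be a function of degree $n+1$ on $T^*[n]\mathcal N$ which Poisson commutes with itself and vanishes on the zero section. Cueca and Schnitzer \cite{CS} show that the V-data
\[
L=C(T^*[n]\mathcal N)[n],\qquad\ga=C(\mathcal N)[n],\qquad P=\text{restriction},\qquad\Delta=\vartheta
\]
controls the formal deformations of the zero section, and the actual ones when $\mathcal N$ and $T^*[n]\mathcal N$ have the same body. For $n=2$ the examples include Dirac structures with support. Thm.~\ref{thm:main} removes the restriction on the bodies.

\begin{cly}
There is a DGLA satisfying (G1)--(G3) whose Maurer-Cartan elements are in bijection with the following pairs: a self-commuting function $\vartheta'$ of degree $n+1$, and a degree $n$ function on $\mathcal N$ such that the graph of its differential is a $Q$-submanifold for $\{\vartheta',\cdot\}$. The same holds with $\vartheta'=\vartheta$ fixed.
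\end{cly}

\begin{proof}
Each $L_k$ is isomorphic to a space of sections of a vector bundle. For $a\in\ga_0$, the operator $e^{[\cdot,a]}$ is pullback along fibrewise translation by $\pm da$, with a sign fixed by the conventions for the Poisson bracket. It is smooth by (C1), so the V-data is integrable, and $P_a\vartheta'$ is the restriction of $\vartheta'$ to the graph of $\pm da$. This graph is Lagrangian and $\vartheta'$ has positive degree. So the restriction vanishes if{f} $\{\vartheta',\cdot\}$ is tangent to the graph. Apply Thm.~\ref{thm:main} with $N=L$ and with $N=0$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

The following example is in the spirit of the one in \cite{Sch1}. It shows that the change of variables in Thm.~\ref{thm:main} cannot be omitted, whichever brackets are chosen. It also shows that part 2) has no analogue for $N=0$.

\begin{prop}
Let $M=\RR^2$, $C=\{0\}$ and $\pi=f\,\partial_1\wedge\partial_2$, where $f$ is a smooth function with zero set $Z=\{0\}\cup\{(1/n,0):n\ge1\}$.
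\begin{itemize}
\item[1)] Let $N=L$ or $N=0$. There is no $\li[1]$-structure on $N[1]\oplus\ga$ such that, near the origin, the deformations $(\tilde\pi,\tilde\Phi)$ are exactly the elements whose Maurer-Cartan series converges weakly to zero.
\item[2)] Let $N=0$. Although $\ga$ is finite dimensional, every DGLA governing the deformations of $C$ has $\dim\g_1=\infty$.
\end{itemize}
\end{prop}

\begin{proof}
A point is coisotropic if{f} $\pi$ vanishes there. So the deformations of $C$ for fixed $\pi$ form the set $Z$.

1) Suppose there is such a structure. Evaluate its Maurer-Cartan series on $y_t=(0,-te_1)$ and apply any continuous linear functional. We get a power series in $t$ which converges to zero at $t=1/n$ for all large $n$. Hence all its coefficients vanish. Since the functionals separate points, every $y_t$ is a Maurer-Cartan element. But $(t,0)\notin Z$ for arbitrarily small $t$.

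2) If $\dim\g_1<\infty$, then $MC(\g)$ is a real algebraic set, so it has finitely many connected components. By (G1) it is homeomorphic to $Z$, which has infinitely many.
\end{proof}

\end{document}
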